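\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{{\restriction}}
\newcommand{\Zt}{\mathbb Z_2}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\dg}{[a]_L}

\title{Solovay partitions and the countable chain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solovay split the new reals of the Sacks extension of $L$ into an OD pair of non-OD sets. We obtain such a partition of the generic degree for every homogeneous, nowhere ccc, $\omega_1$-preserving forcing of size $\aleph_1$ whose extension is generated by a real, unless the extension has a descending $\omega_1$-chain of ccc grounds of a special kind. An example shows that the exception is needed. For arbitrary ground models and set forcings, we prove that definable choice for pairs imposes a chain condition on the extension.
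\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

An unordered pair can be ordinal definable (OD) while neither of its elements is. Adapting the terminology of Enayat and Kanovei \cite{EK}, we call this a \emph{twin pair}. A twin pair that partitions a set is a \emph{Solovay partition} of that set.

Solovay found in 2002 that the nonconstructible reals of the Sacks extension of $L$ have such a partition. This refutes, in that model, the Leibniz--Mycielski axiom LM \cite{En}, which says that any two distinct sets are distinguished by a formula in some $V_\alpha$. Enayat and Kanovei \cite{EK} published a proof, obtained the partition from a $\Sigma^1_2$ equivalence relation, and did the same for $\Eo$-large forcing. Their arguments depend on canonization theorems for these two forcing notions. They asked which other generic reals, for instance Cohen, random or Silver reals, have the same effect.

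We show that the phenomenon is a general one, caused by the failure of the countable chain condition over $\HOD$.

Write $\dg=\{x\in2^\omega:L[x]=L[a]\}$ for the degree of a real $a$. A real $z\in2^\omega$ is \emph{independent} over a model $M$ if it is not constant on any infinite subset of $\omega$ in $M$. A forcing is \emph{homogeneous} if any two conditions have extensions below which the complete Boolean algebras are isomorphic. It is \emph{nowhere $\kappa$-cc} if there is an antichain of size $\kappa$ below every condition. Trivial extensions count as ccc extensions.

\begin{theorem}\label{main}
Let $V=L[a]$, where $a$ is a real, be a generic extension of $L$ by a forcing of size at most $\aleph_1$ in $L$, and let $\omega_1=\omega_1^L$. Then at least one of the following holds.
\begin{enumerate}
\item[\rm(I)] $V$ is a ccc generic extension of $\HOD$.
\item[\rm(II)] The degree $\dg$ has a Solovay partition.
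\item[\rm(III)] There is a decreasing sequence $\langle M_\xi\rangle_{\xi<\omega_1}$ of inner models of {\rm ZFC} such that $V$ is a ccc generic extension of each $M_\xi$, and each $M_\xi$ contains a real independent over $M_{\xi+1}$.
\end{enumerate}
\end{theorem}

The forcing need not be definable or proper, and the bound on its size holds whenever conditions are coded by reals.

\begin{corollary}\label{cor}
Suppose in addition that the forcing is homogeneous and nowhere ccc. Then $\dg$ has a Solovay partition in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $L[a]$ has at most countably many $L$-degrees of reals;
\item[\rm(b)] no real of $L[a]$ is independent over $L$;
\item[\rm(c)] $a$ is a Mathias real.
\end{enumerate}
In particular, if $a$ has minimal degree, then $2^\omega\setminus L$ has a Solovay partition.
\end{corollary}

The last assertion covers the Sacks and $\Eo$-large reals of \cite{EK}, and also Silver, Miller and Laver reals, whose minimality is proved in \cite{Gri,Mi,Gra}. Case (b) includes the countable support product of $\omega$ copies of Sacks forcing \cite{La}.

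For a class of definable forcing notions we also reach the complexity obtained in \cite{EK}. The general statement is Theorem~\ref{eff}; here is an instance.

\begin{theorem}\label{laver}
Let $a$ be Laver or Miller generic over $L$. In $L[a]$ there is a lightface $\Sigma^1_2$ equivalence relation on $2^\omega$ whose classes are $2^\omega\cap L$ and two non-{\rm OD} sets.
\end{theorem}

Alternative (III) cannot be deleted from Theorem~\ref{main}.

\begin{theorem}\label{sharp}
In $L$ there is a proper, homogeneous, nowhere ccc forcing of size $\aleph_1$ whose extension is generated by a real and contains no twin pair of any rank.
\end{theorem}

For Solovay's original goal, the failure of LM, no exception like (III) is needed, and the ground model and the forcing can be arbitrary.

\begin{theorem}\label{pairs}
Let $W\models\mathrm{ZFC}$, let $V=W[G]$ be an extension by a forcing of size at most $\kappa$ in $W$, and let $\kappa$ be an uncountable cardinal of $V$. Let ``definable'' mean definable in $V$ with parameters from $W$, and let $H$ be the class of hereditarily definable sets.
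\begin{enumerate}
\item[\rm(i)] If every definable set of pairs has a definable choice function, then $V$ is a $\kappa$-cc generic extension of $H$.
\item[\rm(ii)] If {\rm LM} holds in $V$, then $G$ belongs to a definable set of size less than $\kappa$.
\end{enumerate}
\end{theorem}

Thus, over any ground model, a homogeneous nowhere $\kappa$-cc forcing of size $\kappa>\omega$ that preserves the cardinal $\kappa$ forces that there is no definable choice for pairs. In particular it forces that LM fails and that the universe has no definable linear order.

Twin pairs were known before in particular models, such as the extension by two side-by-side Sacks reals \cite{GL} and a ccc extension of Jensen type \cite{GKL}. The Miller case of Theorem~\ref{laver} is announced without proof in \cite{EK}. In the opposite direction, Kanovei and Lyubetsky \cite{KL} showed that countable OD sets of reals consist of ground model reals in several standard extensions. A recent note \cite{Ch}, reported in \cite{Ch2}, shows that countable OD sets in a Cohen extension have only OD members.

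\section{Outline of the proof}

We work in the extension, with definable sets in place of Borel sets. Functions into $\Zt$ are added pointwise, and a function is \emph{$F$-invariant} if it is constant on each class of the equivalence relation $F$.

\begin{definition}
A \emph{system} on a set $X$ is a sequence $\langle F_\alpha,u_\alpha\rangle_{\alpha<\lambda}$ of increasing equivalence relations $F_\alpha$ on $X$ and functions $u_\alpha:X\to\Zt$, such that $u_\alpha+u_\beta$ is $F_\alpha$-invariant whenever $\alpha<\beta$. A \emph{limit} of the system is a function $u:X\to\Zt$ such that $u+u_\alpha$ is $F_\alpha$-invariant for every $\alpha<\lambda$.
\end{definition}

Given a system, put $F=\bigcup_\alpha F_\alpha$. If $x\,F\,y$, the value $u_\alpha(x)+u_\alpha(y)$ is the same for all $\alpha$ with $x\,F_\alpha\,y$. Write $x\,D\,y$ if this value is $0$. Then $D$ is an equivalence relation, and each $F$-class consists of one or two $D$-classes. A function $u$ is a limit exactly when
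\begin{equation}\label{lim}
x\,D\,y\iff u(x)=u(y)\qquad\text{whenever }x\,F\,y .
\end{equation}

\begin{example}
On $2^\omega$, let $F_n$ be agreement from $n$ on, and let $u_n(x)=\sum_{k<n}x(k)$. Then $F$ is eventual agreement $\Eo$, and $D$ relates reals that differ in a finite even number of places. No limit of this system has the Baire property.
\end{example}

We shall build a long definable system such that every nonempty definable set contains two $F$-equivalent, $D$-inequivalent points. The failure of the chain condition supplies the invariant functions needed at successor steps (Section~\ref{tools}). At limit steps we need definable limits, and the example shows that this is a real requirement. They come either from choice for pairs or from the failure of (III) (Section~\ref{limits}).

\section{Facts on definability used in the proof}\label{tools}

Let $V=W[G]$, $\kappa$, $H$ and the word ``definable'' be as in Theorem~\ref{pairs}. We assume that the forcing $P$ has a subset of $\kappa$ as its domain. When $W=L$, definable means OD and $H=\HOD$. For a set $C$, let $\HOD_C$ be the model of sets hereditarily definable from ordinals and the single parameter $C$. It has a canonical well-ordering, uniformly in $C$.

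For each $\eta$, the definable members of $V_\eta$ form a definable set with a definable well-ordering. Indeed, by Replacement they are all ordinal definable from members of one rank initial segment of $W$, and that segment has a well-ordering in $W$. The word ``least'' refers to such a well-ordering, for a fixed large $\eta$.

We use the following standard facts about a homogeneous $P$. Every condition belongs to a generic filter $G'\in V$ with $W[G']=V$, and consequently $H=W$. If $P$ is also nowhere $\kappa$-cc, then $V$ is not a $\kappa$-cc extension of $W$, because complete Boolean algebras that give the same extension are isomorphic below suitable nonzero elements.

\begin{theorem}[Vop\v enka; see {\cite[Theorem 15.46]{Je}} and its proof]\label{vop}
Let $Y$ be a definable set of sets of ordinals, and let $x\in Y$ satisfy $W[x]=V$. Then $V$ is a generic extension of $H$ by a copy of the Boolean algebra of definable subsets of $Y$. The same holds relative to an additional parameter.
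\end{theorem}

In particular, $V=L[a]$ is a ccc extension of $\HOD_C$ for each nonempty countable $C\subseteq\dg$.

\begin{definition}
A \emph{$\kappa$-frame} is a nonempty definable set $X$ of sets of ordinals such that $W[x]=V$ for all $x\in X$, and there is a definable sequence $\langle Y_\alpha\rangle_{\alpha<\kappa}$ of nonempty subsets of $X$ such that every nonempty definable subset of $X$ includes some $Y_\alpha$.
\end{definition}

A nonempty definable subset of a $\kappa$-frame is again a $\kappa$-frame.

\begin{lemma}\label{frame}
\begin{enumerate}
\item[\rm(i)] The set $\mathcal G$ of generic filters $G'\subseteq P$ with $W[G']=V$ is a $\kappa$-frame.
\item[\rm(ii)] Under the hypotheses of Theorem~\ref{main}, $\dg$ is an $\omega_1$-frame.
\item[\rm(iii)] If $x,y$ belong to a frame $X$, some definable partial injection from $X$ to $X$ sends $x$ to $y$.
\end{enumerate}
\end{lemma}

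\begin{proof}
(i) The set $\mathcal G$ is definable from the ground model sets of dense subsets of $P$ and of nice names for subsets of $P$. If $G'$ belongs to a definable $Y\subseteq\mathcal G$, some $p\in G'$ forces that the generic filter satisfies the definition of $Y$. Then $\mathcal G_p=\{G''\in\mathcal G:p\in G''\}\subseteq Y$. Enumerate the nonempty sets $\mathcal G_p$, with repetitions if necessary.

(ii) For $G'\in\mathcal G$ we have $V=L[G']$ and $G'\subseteq\omega_1$, so the canonical well-ordering of $L[G']$ lists the reals as $r_\xi(G')$, $\xi<\omega_1$. If $Y\subseteq\dg$ is OD and $r_\xi(G)\in Y$, then $r_\xi[\mathcal G_p]\subseteq Y$ for some $p\in G$, as in (i). Enumerate the nonempty sets $r_\xi[\mathcal G_p]$ that are included in $\dg$.

(iii) Since $W[x]=W[y]$, there are definable functions $\varphi,\psi$ with $\varphi(x)=y$ and $\psi(y)=x$. Restrict $\varphi$ to $\{z\in X:\varphi(z)\in X\text{ and }\psi(\varphi(z))=z\}$.
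\end{proof}

Say that a $\kappa$-frame $X$ \emph{splits} if, for each definable equivalence relation $F$ on $X$ with classes of size less than $\kappa$ and each nonempty definable $Y\subseteq X$, some definable $F$-invariant function $X\to\Zt$ is nonconstant on $Y$.

\begin{lemma}\label{split}
A $\kappa$-frame $X$ splits in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $V$ is not a $\kappa$-cc generic extension of $H$;
\item[\rm(ii)] {\rm LM} holds, and all nonempty definable subsets of $X$ have size at least $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F,Y$ be a counterexample, and fix $x\in Y$. For each nonempty definable $Z\subseteq Y$, the saturation $[Z]_F$ is definable, invariant and meets $Y$, so it includes $Y$. Hence the class $[x]_F$ meets every such $Z$. The algebra of definable subsets of $Y$ therefore has no antichain of size $\kappa$. By Theorem~\ref{vop}, $V$ is a $\kappa$-cc extension of $H$.

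(ii) Given $F$ and $Y$, the set $Y$ meets two different $F$-classes. By LM, some OD family contains just one of these two. Take the characteristic function of the union of all $F$-classes in that family.
\end{proof}

\section{Definable limits}\label{limits}

\begin{lemma}\label{limchoice}
If every definable set of pairs has a definable choice function, then every definable system has a definable limit.
\end{lemma}

\begin{proof}
In each $F$-class that consists of two $D$-classes, choose one of them. Let $u$ be $1$ on the chosen classes and $0$ elsewhere. Then \eqref{lim} holds.
\end{proof}

For the rest of this section assume the hypotheses of Theorem~\ref{main}.

\begin{definition}
A nonempty countable set $C\subseteq\dg$ is \emph{stable} if, for every countable $C'$ with $C\subseteq C'\subseteq\dg$, no real of $\HOD_C$ is independent over $\HOD_{C'}$.
\end{definition}

\begin{lemma}\label{limstable}
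Let $\langle F_\alpha,u_\alpha\rangle_{\alpha<\delta}$ be an {\rm OD} system on a set $X\subseteq\dg$, where $\delta<\omega_1$ is a limit ordinal. Suppose that all $F_\alpha$ have countable classes, that $u_0=0$, and that every $F_0$-class is stable. Then the system has an {\rm OD} limit.
\end{lemma}

\begin{proof}
Fix a constructible increasing sequence $\langle\alpha_n\rangle_{n<\omega}$ cofinal in $\delta$, and put $z_x(n)=u_{\alpha_n}(x)$. Each $u_\alpha=u_0+u_\alpha$ is $F_0$-invariant, so $z_x\in\HOD_{[x]_{F_0}}$.

Let $C$ be an $F$-class. It is countable, so by stability each $z_x$, $x\in C$, is constant on an infinite set from $\HOD_C$. For $x,y\in C$, the sequence $z_x+z_y$ is eventually $0$ if $x\,D\,y$, and eventually $1$ otherwise. Hence the nonempty family
\[
\{S\in[\omega]^\omega\cap\HOD_C: z_x\text{ is eventually constant on }S\}
\]
does not depend on $x\in C$. Let $S_C$ be its first member in the canonical well-ordering of $\HOD_C$. For $x\in C$, let $u(x)$ be the eventual value of $z_x$ on $S_C$. The function $u$ is OD and satisfies \eqref{lim}.
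\end{proof}

For $\omega<\gamma<\omega_1$, let $x\,R_\gamma\,y$ mean $L_\gamma[x]=L_\gamma[y]$. The $R_\gamma$ are increasing countable Borel equivalence relations coded in $L$. By condensation, every countable subset of $\dg$ is included in one of the classes $C_\gamma=[a]_{R_\gamma}$.

\begin{lemma}\label{stable}
If a stable set exists, then some $C_\gamma$ is stable. If no stable set exists, then {\rm(III)} holds.
\end{lemma}

\begin{proof}
If $\emptyset\ne C\subseteq C_\gamma$, then $C_\gamma$ is definable from $C$ and $\gamma$, so $\HOD_{C_\gamma}\subseteq\HOD_C$. This gives the first assertion, and shows that the models $\HOD_{C_\gamma}$ decrease with $\gamma$.

Suppose that no $C_\gamma$ is stable. Then some real of $\HOD_{C_\gamma}$ is independent over some $\HOD_{C'}$, and hence over $\HOD_{C_{\gamma'}}$ for all large enough $\gamma'$. A subsequence of these models witnesses (III), since $V$ is a ccc extension of each of them by Theorem~\ref{vop}.
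\end{proof}

\section{Construction of the system}

We return to the general setting of Section~\ref{tools}.

\begin{proposition}\label{build}
Let $X$ be a $\kappa$-frame that splits, and let $\langle K_\alpha\rangle_{\alpha<\kappa}$ be a definable sequence of equivalence relations on $X$ with countable classes. Call a system \emph{suitable} if it is definable, $F_0=K_0$, $u_0=0$, and the classes of each $F_\alpha$ have size at most $|\alpha|+\aleph_0$.

Assume that every suitable system of limit length less than $\kappa$ has a definable limit. Then there is a suitable system of length $\kappa$ such that
\begin{enumerate}
\item[\rm(i)] $K_\alpha\subseteq F$ for every $\alpha<\kappa$;
\item[\rm(ii)] every nonempty definable $Y\subseteq X$ contains two points that are $F$-equivalent and $D$-inequivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\langle Y_\alpha\rangle_{\alpha<\kappa}$ witness that $X$ is a frame. Start with $F_0=K_0$ and $u_0=0$. At a limit step $\delta$, put $F_\delta=\bigcup_{\alpha<\delta}F_\alpha$, and let $u_\delta$ be the least definable limit of the system built so far.

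Suppose that $F_\alpha,u_\alpha$ are given. Since $X$ splits, there is a least definable $F_\alpha$-invariant function $v$ that is nonconstant on $Y_\alpha$. Put $u_{\alpha+1}=u_\alpha+v$ if $u_\alpha$ is constant on $Y_\alpha$, and $u_{\alpha+1}=u_\alpha$ otherwise. In both cases $u_{\alpha+1}$ is nonconstant on $Y_\alpha$, and $u_\beta+u_{\alpha+1}$ is $F_\beta$-invariant for every $\beta\le\alpha$.

By Lemma~\ref{frame}(iii), there is a least definable partial injection $f_\alpha$ from $X$ to $X$ that sends some $x\in Y_\alpha$ to some $y\in Y_\alpha$ with $u_{\alpha+1}(x)\ne u_{\alpha+1}(y)$. Let $F_{\alpha+1}$ be generated by $F_\alpha$, $K_\alpha$ and the graph of $f_\alpha$. The bound on the size of classes is preserved.

All choices use one definable well-ordering, so the system and its initial segments are definable. Clause (i) is clear. The points $x,y$ of step $\alpha$ witness (ii) for every $Y\supseteq Y_\alpha$.
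\end{proof}

\section{Proofs of the general theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{stable}, it suffices to prove:
\[
\text{if (I) fails and a stable set exists, then (II) holds.}\tag{$*$}
\]
Fix $\gamma$ with $C_\gamma$ stable, and let $X=\{x\in\dg:[x]_{R_\gamma}\text{ is stable}\}$. This is a nonempty, $R_\gamma$-invariant OD set. It is an $\omega_1$-frame by Lemma~\ref{frame}, and it splits by Lemma~\ref{split}(i).

Put $K_\alpha=R_{\gamma+\alpha}\res X$. Lemma~\ref{limstable} supplies the limits required in Proposition~\ref{build}. In the resulting system $X$ is a single $F$-class, by (i). By (ii), there are exactly two $D$-classes $A,B$, and neither is OD. The pair $\{A,B\}=X/D$ is OD.

Finally define $\rho:\dg\to X$ by letting $\rho(x)=x$ on $X$, and otherwise letting $\rho(x)$ be the first element of $X$ in the canonical well-ordering of $L[x]$. The pair $\{\rho^{-1}[A],\rho^{-1}[B]\}$ is an OD partition of $\dg$. Its cells meet $X$ in $A$ and $B$, so they are not OD.
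\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Alternative (I) fails, as the forcing is homogeneous and nowhere ccc. Alternative (III) would give $\aleph_1$ reals of distinct degrees, all independent over $L$. This settles (a) and (b).

For (c), we show that every real $z\in\HOD_C$, where $C=[a]_{\Eo}$, is constructible. Then $C$ is stable and $(*)$ applies. Let $z(n)=1$ be expressed by a formula $\varphi(n,C)$ with ordinal parameters. Given a Mathias condition $(s,A)$, use pure decision in $L$ to choose $A\supseteq A_0\supseteq A_1\supseteq\cdots$ so that $(s,A_n)$ decides $\varphi(n,[\dot a]_{\Eo})$. Take an infinite $A'\subseteq A$ almost included in every $A_n$. By density we may assume that $(s,A')$ is in the generic filter. Then $s\cup(a\cap A_n)$ is a finite modification of $a$. It is generic below $(s,A_n)$, and gives the same model and the same class $C$. So $z(n)$ is the value decided by $(s,A_n)$, and $z\in L$.
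\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
LM implies the hypothesis of (i): given a pair, take the least $\alpha$ and then the least formula that distinguishes its members in $V_\alpha$, and choose the member satisfying that formula. So in both parts every definable system has a definable limit, by Lemma~\ref{limchoice}.

We claim that the frame $\mathcal G$ does not split. Otherwise apply Proposition~\ref{build} with every $K_\alpha$ the equality relation. The resulting system of length $\kappa$ also has a definable limit $u$. By \eqref{lim}, a nonempty level set of $u$ contradicts clause (ii) of the proposition.

Now part (i) follows from Lemma~\ref{split}(i). Under LM, Lemma~\ref{split}(ii) gives a nonempty definable $Y\subseteq\mathcal G$ of size less than $\kappa$. By Lemma~\ref{frame}(iii), $G$ lies in the image of $Y$ under a definable partial injection. This proves (ii).
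\end{proof}

\section{Partitions by $\Sigma^1_2$ equivalence relations}

In this section all Borel sets and maps are coded in $L$, and are reinterpreted in the extension. Spaces such as $\omega^\omega$ are recursively identified with subsets of $2^\omega$.

For a $\sigma$-ideal $I$ in $L$, let $P_I$ be the forcing with Borel sets not in $I$. Its generic filter consists of the Borel sets that contain the generic real \cite[Section 2.1]{Za}. Call $P_I$ \emph{effectively homogeneous} if in $L$ there is a family $\mathcal H$ of Borel bijections between conditions, with a lightface $\Sigma^1_2$ set of codes, such that
\begin{itemize}
\item[--] each member of $\mathcal H$ preserves $I$ in both directions;
\item[--] for any conditions $T_0,T_1$, some $g\in\mathcal H$ has $\dom g\subseteq T_0$ and $\ran g\subseteq T_1$.
\end{itemize}
Such a forcing is homogeneous, and members of $\mathcal H$ send generic reals to generic reals. Being a condition is then $\Sigma^1_2$ in the codes, since it means including the domain of a member of $\mathcal H$.

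\begin{theorem}\label{eff}
Let $P_I$ be effectively homogeneous and nowhere ccc, and let it preserve $\omega_1$. Let $a$ be $P_I$-generic over $L$. Suppose that in $L[a]$ no real is independent over $\HOD_C$ for any nonempty countable $C\subseteq\dg$. Then in $L[a]$ there is a lightface $\Sigma^1_2$ equivalence relation $D$ on $2^\omega$, relating only reals of equal degree, such that $\dg$ is the union of two non-{\rm OD} $D$-classes.
\end{theorem}

Assume these hypotheses, and put $X=\dg$. Every singleton in $X$ is stable. The next lemma takes the place of canonization.

\begin{lemma}\label{borel}
If $u:X\to\Zt$ is {\rm OD} and $C\subseteq X$ is countable, then some Borel $w:2^\omega\to\Zt$ agrees with $u$ on $C$.
\end{lemma}

\begin{proof}
By reflection, ``$u(y)=1$'' is defined over some $L_\theta[a]$, with $\theta$ a large cardinal, by a formula $\varphi(y,\vec\alpha)$ with ordinal parameters. Collapse a countable elementary submodel containing $a$, $\vec\alpha$ and all members of $C$. Let $\gamma$ be the height of the collapse, and let $\vec\beta$ be the image of $\vec\alpha$. For $y\in C$ we have $L_\theta[a]=L_\theta[y]$, so the collapse equals $L_\gamma[y]$. For arbitrary $y$, put $w(y)=1$ iff $L_\gamma[y]\models\varphi(y,\vec\beta)$. Since $\gamma<\omega_1^L$, this function is Borel and coded in $L$.
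\end{proof}

\begin{proof}[Proof of Theorem~\ref{eff}]
A \emph{position} is a pair $(F,c)$, where $F$ is a countable Borel equivalence relation on $2^\omega$ and $c:F\to\Zt$ is a Borel function with $c(x,z)=c(x,y)+c(y,z)$. A function $w$ is a \emph{potential} for $c$ on a set $Z$ if $c(x,y)=w(x)+w(y)$ for all $F$-equivalent $x,y\in Z$.

A \emph{move} at $(F,c)$ is a triple $(f,Z,w)$, where $f$ is a Borel injection whose domain is a condition, $Z\supseteq\dom f\cup\ran f$ is an $F$-invariant Borel set, and $w$ is a Borel potential for $c$ on $Z$. It leads to the position $(F',c')$, in which $F'$ is generated by $F$ and $f$, and $c'(x,y)$ is $w(x)+w(y)$ on $Z$ and $c(x,y)$ off $Z$. This is well defined, because $Z$ is $F'$-invariant and $F'$ agrees with $F$ off $Z$. Note that $c'$ extends $c$.

There are two kinds of \emph{tasks}.
\begin{enumerate}
\item[(A)] Given a Borel injection $g$ whose domain is a condition, make a move with $f\subseteq g$.
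\item[(B)] Given a condition $T$, make a move in which $f$ is a restriction of a member of $\mathcal H$, $\dom f\cup\ran f\subseteq T$, and $w(x)\ne w(f(x))$ for all $x\in\dom f$.
\end{enumerate}

\emph{Claim.} If in $L[a]$ the function $c$ has an OD potential $u$ on $X$, then every task can be fulfilled at $(F,c)$ by a move in $L$.

For (A), homogeneity gives a generic $x\in X\cap\dom g$. Let $F^*$ be generated by $F$ and $g$. Its classes lie within degrees, since it is a countable Borel equivalence relation coded in $L$. By Lemma~\ref{borel}, take a Borel $w$ that agrees with $u$ on $[x]_{F^*}$. Let $Z$ be the set of $y$ such that $w$ is a potential for $c$ on $[y]_{F^*}$. This set is Borel and $F^*$-invariant, and contains $x$. The Borel set
\[
T'=\{y\in Z\cap\dom g: w(y)+w(g(y))=u(x)+u(g(x))\}
\]
contains the generic real $x$, so it is a condition. By $\Pi^1_1$ absoluteness, $(g\res T',Z,w)$ is a move in $L$.

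For (B), let $Y$ be the nonempty OD set of generic reals in $X\cap T$. By Lemma~\ref{split}(i), after adding an OD $F$-invariant function to $u$ if necessary, we may assume that $u$ is nonconstant on $Y$. By the forcing theorem there are conditions $T_0,T_1\subseteq T$ such that $u$ has value $i$ on $Y\cap T_i$. Take $g\in\mathcal H$ with domain in $T_0$ and range in $T_1$, and apply the preceding paragraph. Now $u(x)+u(g(x))=1$, so the move obtained fulfills the task. This proves the Claim.

\emph{The recursion.} In $L$, build positions $(F_\alpha,c_\alpha)$, $\alpha<\omega_1$. Begin with equality, take unions at limits, and fulfill the $\alpha$-th task at step $\alpha$. A position so reached is $\Delta^1_1$ uniformly in any real coding the sequence of preceding moves. Hence being a task, and being a move that fulfills a given task after a given sequence of moves, are $\Sigma^1_2$ in the codes, and so $\Sigma_1$ over $L_{\omega_1}$. List the tasks together with their $\Sigma_1$ witnesses in the order $<_L$, and always use the $<_L$-least pair of a code of a move and a witness. The recursion is then $\Sigma_1$ over $L_{\omega_1}$, without parameters.

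By the Claim, the recursion continues as long as each $c_\alpha$ has an OD potential $u_\alpha$ on $X$. We check this by induction, starting with $u_0=0$. After a move $(f,Z,w)$, let $u_{\alpha+1}$ be $w$ on $X\cap Z$ and $u_\alpha$ on $X\setminus Z$. At a limit $\delta$, the sequence $\langle F_\alpha\res X,u_\alpha\rangle_{\alpha<\delta}$ is an OD system, and its $F_0$-classes are stable. By Lemma~\ref{limstable} it has a least OD limit $u_\delta$, which is a potential for $c_\delta$.

\emph{The relation.} Let $x\,D\,y$ mean that $x\,F_\alpha\,y$ and $c_\alpha(x,y)=0$ for some $\alpha<\omega_1$. This equivalence relation is $\Sigma_1$ over the hereditarily countable sets, hence $\Sigma^1_2$.

Let $b\in X$. The Luzin--Novikov theorem, applied in $L$ to a suitable $R_\gamma$, gives a Borel injection $g$ with $g(a)=b$. By the tasks (A) for the restrictions of $g$, the conditions on which $g$ has been used in a move are dense below $\dom g$. So $a\,F_\alpha\,b$ for some $\alpha$. Therefore $X$ consists of at most two $D$-classes.

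Suppose that $[a]_D$ is OD. Then it contains all generic reals of $X\cap T$, for some condition $T$. Let $f$ be the map used for task (B) for $T$, and take a generic $x\in X\cap\dom f$. The reals $x$ and $f(x)$ are generic, lie in $X\cap T$, and are $D$-inequivalent. This is a contradiction. Thus $[a]_D$ is not OD. It follows that $X\setminus[a]_D$ is a second class, which is not OD either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{laver}]
Laver and Miller forcing are proper and nowhere ccc. Each is dense in a forcing $P_I$, where a Borel set is outside $I$ iff it includes the body of a tree of the relevant kind \cite{Za}. For Laver forcing, let $\mathcal H$ consist of the maps induced by isomorphisms of Laver trees above their stems. For Miller forcing $I$ is generated by the compact subsets of $\omega^\omega$, and $\mathcal H$ consists of the homeomorphisms between bodies of Miller trees. So both are effectively homogeneous.

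Miller forcing preserves P-points \cite{Mi}. Hence it adds no real independent over $L$, let alone over any $\HOD_C$.

For Laver forcing we use a result of \cite{KSZ}: given a countable Borel equivalence relation, every Laver tree has a Laver subtree whose branches are pairwise inequivalent. (This is a case of total canonization for relations classifiable by countable structures.) Given $C\subseteq[a]_{R_\gamma}$, by density $a$ is a branch of such a tree $T\in L$ for $R_\gamma$. Then $a$ is the only branch of $T$ that is $R_\gamma$-equivalent to a member of $C$. So $\HOD_C=L[a]$.

Theorem~\ref{eff} therefore applies in both cases. By minimality $\dg=2^\omega\setminus L$, and $D\cup(2^\omega\cap L)^2$ is the required relation.
\end{proof}

\section{A nowhere ccc extension without twins}

Here we prove Theorem~\ref{sharp}. The extension will be a Cohen extension of many inner models, and we first treat Cohen extensions. For the ground model $L$, the next lemma is a case of the result of \cite{Ch}, and we claim no novelty for it.

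Our proof uses the theorem of Sullivan, Weiss and Wright \cite{SWW}. Consider countable Borel equivalence relations on $2^\omega$ for which meager sets have meager saturations, and invariant Borel sets are meager or comeager. The theorem says that any two of them are isomorphic, by a homeomorphism between invariant dense $G_\delta$ sets.

\begin{lemma}\label{cohen}
Let $V$ be an extension of $M\models\mathrm{ZFC}$ by a Cohen real. If a pair $\{A,B\}$ is definable in $V$ with parameters from $M$, then so are $A$ and $B$.
\end{lemma}

\begin{proof}
Allow parameters from $M$ throughout. Let $X$ be the set of Cohen reals $x$ over $M$ with $M[x]=V$, and let $X_s=\{x\in X:s\subseteq x\}$ for $s\in2^{<\omega}$. Every nonmeager Borel set coded in $M$ meets $X$. Evaluating a name for a member of the pair gives a definable $t:X\to\{A,B\}$. Suppose that $A,B$ are not definable. Then $t$ is nonconstant on every $X_s$.

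Any two points of $X$ are linked by a partial Borel injection, coded in $M$, that preserves meagerness in both directions. Shrinking domains by the forcing theorem, we can therefore choose in $M$, for all $s,s'$, two such maps $f^0_{ss'},f^1_{ss'}$ from nonmeager subsets of the cylinder of $s$ into the cylinder of $s'$, so that on $X$ the first always preserves $t$ and the second always changes it.

Let $D$ be the equivalence relation generated by the maps $f^0_{ss'}$, and let $E$ be generated by the maps of both kinds. The Sullivan--Weiss--Wright theorem applies to them in $M$, and gives an isomorphism $h$ from $E$ to $D$ between dense $G_\delta$ sets. It maps $X$ onto $X$. On $X$ the function $t$ is $D$-invariant, so $t\circ h$ is $E$-invariant. By the forcing theorem, the truth value of $t(x)=t(h(x))$ is constant on some $X_s$. Then $E$-equivalent points of $X_s$ have the same value of $t$. This contradicts the choice of $f^1_{ss}$.
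\end{proof}

\paragraph{The forcing.}
Work in $L$. Fix a Ramsey ultrafilter $U$ generated, modulo finite sets, by a $\subseteq^*$-decreasing sequence $\langle A_\beta\rangle_{\beta<\omega_1}$ such that each $B_\beta=A_\beta\setminus A_{\beta+1}$ is infinite. Then $B_\beta\notin U$. Moreover $B_\beta\cap A_\delta$ is finite for $\beta<\delta$, while $B_\beta\subseteq^*A_\delta$ for $\beta\ge\delta$.

A condition in $P$ is a pair $p=(q_p,h_p)$ such that
\begin{itemize}
\item[--] $q_p$ is a finite set of pairwise disjoint intervals $[\alpha,\beta]$, $\alpha\le\beta<\omega_1$, whose set of left endpoints is denoted by $\ell(p)$;
\item[--] $h_p$ is a partial function from $\omega$ to $2$ that takes the value $1$ finitely often, and $\dom h_p=^*\bigcup_{\beta\in\ell(p)}B_\beta$.
\end{itemize}
Conditions are extended by enlarging both coordinates. Note that $\dom h_p\notin U$. The forcing has size $\aleph_1$. It is nowhere ccc, since a new interval with a fixed left endpoint can have $\aleph_1$ different right endpoints.

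The intervals in a generic filter partition $\omega_1^L$, and their left endpoints form a club. The union of the functions $h_p$ is the characteristic function of a set $a\subseteq\omega$. By density, $\beta$ is a left endpoint iff $a\cap B_\beta$ is finite. So $a$ determines the generic filter, and the extension is $L[a]$.

Let $\delta$ be a countable limit ordinal. A condition $p$ with $\delta\in\ell(p)$ is the union of two conditions. The lower part $p^-$ consists of the intervals below $\delta$ and $h_p\res(\omega\setminus A_\delta)$. The upper part $p^+$ consists of the other intervals and $h_p\res A_\delta$. In this way the open set of such conditions is a product, whose lower factor is countable and atomless. The generic filter on the upper factor is interconstructible with $a\cap A_\delta$. Hence
\begin{equation}\label{factor}
\text{if $\delta$ is a left endpoint, then $L[a]$ is a Cohen extension of $L[a\cap A_\delta]$.}
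\end{equation}

The same factorization works with any finite modification of $A_\delta$. Given two conditions, take $\delta$ above their intervals, remove their domains from $A_\delta$, and add the same upper part to both. The two resulting cones have isomorphic completions. So $P$ is homogeneous.

\begin{lemma}[in $L$]\label{reflect}
Let $N\prec L_\theta$ be countable, with $\theta$ a large regular cardinal, let $N$ contain the sequence $\langle A_\beta\rangle$, and put $\delta=N\cap\omega_1$. Suppose that $N$ contains a function assigning to each $r\in P$ a set $S_r\in U$ and conditions $r^n\le r$, $n\in S_r$, with $h_{r^n}(n)$ equal to $0$ or undefined.

Let $\delta\in\ell(p)$ and $m<\omega$. Then there are $r\in P\cap N$ and $n\in(B_\delta\cap S_r)\setminus m$ such that $r^n$ is compatible with $p$, and
\[
r\le p^-,\qquad h_p\res m\subseteq h_r,\qquad A_\delta\subseteq S_r\cup\dom h_r .
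\]
\end{lemma}

\begin{proof}
We have $p^-\in N$, because its function differs finitely from the zero function on a finite union of sets $B_\beta$, $\beta<\delta$. For $s\in2^{<\omega}$ compatible with $h_{p^-}$, let $r_s$ be $p^-$ with $s$ added to its function. Let $Y_k\in U$ be the intersection of the finitely many sets
\[
S_{r_s}\quad(|s|\le k+1)\qquad\text{and}\qquad
\omega\setminus\dom h_{(r_s)^n}\quad(|s|\le k+1,\ n\in S_{r_s},\ n\le k).
\]
As $U$ is Ramsey, there is $Y\in U\cap N$ such that $n\in Y_k$ whenever $k<n$ are in $Y$. Since $Y\in U\cap N$, we have $A_\delta\subseteq^*Y$.

Choose $n\in B_\delta\cap Y$ so large that $h_p(n)=0$, and that its predecessor $k$ in $Y$ satisfies $k\ge m$ and $A_\delta\setminus(k+1)\subseteq Y$. Take $s\in2^{k+1}$ compatible with $h_p$, and put $r=r_s$. Both $n$ and all elements of $A_\delta$ above $k$ lie in $Y_k\subseteq S_r$. This gives the three displayed properties.

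An element of $A_\delta$ above $k$ and different from $n$ is above $n$. It therefore lies in $Y_n$, and is outside $\dom h_{r^n}$. The functions $h_{r^n}$ and $h_p$ do not conflict at $n$, or on $k+1$, or outside $A_\delta$. So they are compatible. Finally $r^n\in N$, so its intervals lie below $\delta$, and they include those of $p^-$. Hence $r^n$ is compatible with $p$.
\end{proof}

Given a dense set in $N$, choose $r'\le r$ in it for each $r$, and apply the lemma with $S_r=\omega\setminus\dom h_{r'}$ and $r^n=r'$. This shows that every $p$ with $\delta\in\ell(p)$ is $N$-generic. Each condition in $N$ has such an extension, so $P$ is proper.

\begin{lemma}\label{rigid}
In $L[a]$, if $b\subseteq\omega$ and $b\cap B_\beta$ is finite for club many $\beta$, then $b\cap S\subseteq a$ for some $S\in U$.
\end{lemma}

\begin{proof}
Suppose that $p_0$ forces $\dot b$ to be a counterexample, with a name $\dot K$ for the club. For $r\le p_0$, let $S_r$ be the set of $n$ such that some $r^n\le r$ forces $n\in\dot b\setminus\dot a$. As $r$ forces $\dot b\setminus S_r\subseteq\dot a$, we have $S_r\in U$. For other $r$, put $S_r=\omega\setminus\dom h_r$ and $r^n=r$.

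Take $N$ containing all these objects, and let $\delta=N\cap\omega_1$. An $N$-generic condition below $p_0$ forces $\delta\in\dot K$. So there are $p\le p_0$ with $\delta\in\ell(p)$ and $m<\omega$ such that $p$ forces $\dot b\cap B_\delta\subseteq m$. Increase $m$ so that $A_\delta\cap\dom h_{p_0}\subseteq m$. Lemma~\ref{reflect} gives $r\le p_0$ and $n\in B_\delta\setminus m$ such that $r^n$ is compatible with $p$. But $r^n$ forces $n\in\dot b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
In $V=L[a]$, let $X$ be the set of $P$-generic reals $x$ with $L[x]=V$, and let $X_p$ consist of those whose filter contains $p$. Every $X_p$ is nonempty, by homogeneity. Any $x,y\in X$ agree on a set in $U$: apply Lemma~\ref{rigid} to $y$ in $L[x]$, and to $x$ in $L[y]$.

Suppose that $\{A,B\}$ is a twin pair. For $x\in X$, let $t(x)$ be its first member in the canonical well-ordering of $L[x]$. The function $t$ is OD, so it is nonconstant on every $X_r$. By the forcing theorem we can choose in $L$, for each $r$, a condition $r'\le r$ and a set $S_r\in U$ such that $r'$ forces
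\[
\text{``some $y\in X_r$ agrees with $\dot a$ on $S_r$ and satisfies $t(y)\ne t(\dot a)$''.}
\]
Shrink $S_r$ to be disjoint from $\dom h_{r'}$, and put $r^n=r'$. Take $N$ and $\delta$ as in Lemma~\ref{reflect} for this assignment.

Pick a real in $X$ for which $\delta$ is a left endpoint. By \eqref{factor} and Lemma~\ref{cohen}, its value under $t$ is ordinal definable from its intersection with $A_\delta$. So there are an OD function $\Phi$ and a condition $p$ with $\delta\in\ell(p)$ such that
\[
t(x)=\Phi(x\cap A_\delta)\qquad\text{for all }x\in X_p .
\]
Let $r$ be given by Lemma~\ref{reflect} for $p$. As $r'$ is compatible with $p$, there is $x\in X_p\cap X_{r'}$. Take $y\in X_r$ that agrees with $x$ on $S_r$ and has $t(y)\ne t(x)$.

The reals $x,y$ also agree on $\dom h_r$, hence on all of $A_\delta$. So the filter of $y$ contains $p^+$. It contains $p^-$ as well, because $r\le p^-$. Thus $y\in X_p$, and $t(y)=\Phi(y\cap A_\delta)=t(x)$. This is a contradiction.
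\end{proof}

\section{Final remarks}

\begin{problem}
The model of Theorem~\ref{sharp} contains Cohen reals. Can alternative (III) be deleted from Theorem~\ref{main} for forcing notions with the Laver property?
\end{problem}

\begin{problem}
Theorem~\ref{eff} requires all singletons in $\dg$ to be stable, whereas one stable set is enough for an OD partition. For Silver and Mathias reals we have proved only the OD statement. Does every effectively homogeneous, proper, nowhere ccc forcing with a stable set give a partition by a $\Sigma^1_2$ equivalence relation?
\end{problem}

\section{Origin of the ideas}

The plan of a transfinite construction that puts both twins into every condition is Solovay's. Our pairs $(D,F)$, and the two kinds of tasks in Section~7, are modelled on the double-bubble systems of Enayat and Kanovei \cite{EK}. The use of choice for pairs to produce a parity function goes back to Sierpi\'nski's nonmeasurable set. The models $\HOD_C$ are relatives of the models attached to equivalence classes in \cite{KSZ}. The forcing of Section~8 combines Baumgartner's forcing for adding a club with finite conditions \cite{Ba}, in its interval form, with the almost disjoint coding of Jensen and Solovay \cite{JS}.

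\end{document}
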